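\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A Convexity Proof of Existence for the\\
Obliquely Reflected Backward Stochastic\\
Differential Equations of a Switching Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Tang proved that the system of obliquely reflected backward stochastic
differential equations (BSDEs) of a zero-sum switching game has an adapted
solution when the generator is Lipschitz and bounded. We give a short proof of
their theorem. When both constraints are penalized, variation of constants turns
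the penalized equation into an average, and Jensen's inequality bounds both
penalty terms. No result on reflected BSDEs or optimal switching is used, and the
generator need not be bounded.
\end{abstract}

{\bf Abbreviated title.} A convexity proof for the BSDEs of a switching game

\section{Introduction}

The subject of this paper is the existence theorem of Hu and Tang
\cite[Theorem 2.1]{HuTangGame} for the Bellman--Isaacs system of a switching
game. We begin with the notation and the hypotheses.

Let $T>0$, and let $W$ be a $d$-dimensional Brownian motion on a complete
probability space $(\Omega,\cF,P)$, with augmented natural filtration $\{\cF_t\}$
and predictable $\sigma$-field $\mathcal P$. Write $E_t:=E[\,\cdot\,|\cF_t]$. The
modes of the two players form the sets $\Lambda:=\{1,\dots,m_1\}$ and
$\Pi:=\{1,\dots,m_2\}$. Inequalities between matrices, and their positive and
negative parts, are taken entry by entry, and $|\cdot|$ is the Euclidean norm.

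We use three spaces of processes, whose dimensions will be clear from the
context. The space $S^2$ consists of the adapted c\`adl\`ag $Y$ with
$E\sup_{t\le T}|Y(t)|^2<\infty$. The Hilbert space $M^2$ consists of the
predictable $Z$ with $E\int_0^T|Z(t)|^2dt<\infty$. Finally, $N^2$ consists of the
elements of $S^2$ that start from $0$ and are increasing.

The data are a generator $\psi$ and two switching costs
$k:\Lambda^2\to\R$ and $l:\Pi^2\to\R$.

\begin{hypothesis}\label{Hpsi}
For each $(i,j)\in\Lambda\times\Pi$, the function
$\psi(\cdot,i,j):[0,T]\times\Omega\times\R\times\R^d\to\R$ is
$\mathcal P\otimes\mathcal B(\R)\otimes\mathcal B(\R^d)$-measurable, and
$\psi(\cdot,0,0,i,j)\in M^2$. There is a constant $C$ such that, almost surely,
for all values of the arguments,
$$|\psi(t,y,z,i,j)-\psi(t,y',z',i,j)|\le C(|y-y'|+|z-z'|).$$
\end{hypothesis}

\begin{hypothesis}\label{Hcost}
For all $i,i',i''\in\Lambda$ and $j,j',j''\in\Pi$, we have $k(i,i)=l(j,j)=0$ and
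$$k(i,i'')\le k(i,i')+k(i',i''),\qquad l(j,j'')\le l(j,j')+l(j',j'').$$
\end{hypothesis}

In the game, a scalar BSDE runs with generator $\psi(\cdot,i,j)$ while the pair
of modes is $(i,j)$. The minimizer may pay $k(i,i')$ to replace $i$ by $i'$, and
the maximizer may pay $l(j,j')$ to replace $j$ by $j'$. Dynamic programming leads
to the following reflected BSDE (RBSDE): for $(i,j)\in\Lambda\times\Pi$ and
$t\in[0,T]$,
\begin{equation}\label{RBSDE}
\left\{
\begin{aligned}
&Y_{ij}(t)=\xi_{ij}+\int_t^T\psi(s,Y_{ij}(s),Z_{ij}(s),i,j)\,ds\\
&\qquad\qquad-\int_t^TdK_{ij}(s)+\int_t^TdL_{ij}(s)-\int_t^TZ_{ij}(s)\,dW(s),\\
&u_{ij}(Y(t))\ge0,\qquad v_{ij}(Y(t))\ge0,\\
&\int_0^Tu_{ij}(Y(s))\,dK_{ij}(s)=\int_0^Tv_{ij}(Y(s))\,dL_{ij}(s)=0.
\end{aligned}
\right.
\end{equation}
Here $u$ and $v$ measure the gaps to the upper and lower obstacles:
$$u_{ij}(y):=\min_{i'\ne i}\{y_{i'j}+k(i,i')\}-y_{ij},\qquad
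v_{ij}(y):=y_{ij}-\max_{j'\ne j}\{y_{ij'}-l(j,j')\}.$$
Thus $Y$ must stay in the closed convex set
$$\bar Q:=\{y\in\R^{m_1\times m_2}:u(y)\ge0,\ v(y)\ge0\}.$$
(If $m_1=1$, the conditions on $u$ are omitted and $K=0$. The same convention
applies to $v$ and $L$ if $m_2=1$.)

Scalar RBSDEs go back to El Karoui et al.\ \cite{EKPPQ} for one obstacle and to
Cvitani\'c and Karatzas \cite{CK} for two. The one-player case of (\ref{RBSDE})
was solved by Hu and Tang \cite{HuTang} and by Hamad\`ene and Zhang \cite{HZ}.

For two players, Hu and Tang \cite{HuTangGame} proved existence under further
assumptions: $\psi$ is bounded, the costs are positive off the diagonal, and the
nontrivial triangle inequalities are strict. They penalize one constraint and
keep the other as a reflection, so their approximating equations are themselves
obliquely reflected. To bound the penalty, they represent the approximations as
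values of optimal switching problems and apply the It\^o--Meyer formula along each
switching control. A second penalization then bounds the density of the
reflection term.

Djehiche, Hamad\`ene and Morlais \cite{DHM} used a doubly penalized BSDE, together
with one-sided RBSDEs and Perron's method, to solve the corresponding system of
PDEs. Djehiche, Hamad\`ene, Morlais and Zhao \cite{DHMZ} then obtained existence and
uniqueness for the RBSDE in a Markovian setting, with state-dependent costs that
have no free loop. Their bound on the penalty also rests on the switching
representation and the It\^o--Tanaka formula, with a generator bounded in $(y,z)$.
See Hamad\`ene and Mu \cite{HM} for further results on such systems, and
Hamad\`ene, Martyr and Moriarty \cite{HMM} for the link with the value of the game.

The contribution of this paper is Lemma \ref{basic}, which bounds both penalties
directly in the doubly penalized BSDE. It comes from the following observation. A
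best switch by one player removes all violation of that player's constraint, and
does not increase the largest violation of the opponent's constraint. The largest
violation is a convex function, so Jensen's inequality carries these two facts
over to the BSDE. This replaces the one-player existence theory, the switching
representation, the local time computation and the second penalization.

The other ingredients are known. The penalized equation and its monotonicity are
those of \cite[Section 3]{DHM}, and a variant with sums in place of extrema
appears in \cite{HuTangGame}. Discounting a penalized BSDE at the penalty rate is
the device behind its interpretation by interventions at Poisson times; see Liang
\cite{Liang} and Liang and Sun \cite{LiangSun}. That a priori bounds follow once
the generator dominates the reflection is used by Chassagneux and Richou
\cite{CR}. The combination of a monotone limit for $Y$ with weak limits for the
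penalties follows \cite{HuTangGame}. We prove each of these steps in the form
needed.

Section 2 contains the theorem and its whole proof. Section 3 comments on bounded
generators and on uniqueness.

\section{Existence of an adapted solution}

\begin{definition}
We call $(Y,Z,K,L)\in S^2\times M^2\times(N^2)^2$ an adapted solution of RBSDE
(\ref{RBSDE}) if $Y$, $K$ and $L$ are continuous and, almost surely,
(\ref{RBSDE}) holds for all $t\in[0,T]$.
\end{definition}

The following statement contains \cite[Theorem 2.1]{HuTangGame}.

\begin{theorem}\label{main}
Under Hypotheses \ref{Hpsi} and \ref{Hcost}, for every $\bar Q$-valued
$\xi\in L^2(\Omega,\cF_T,P)$, there is an adapted solution
$(Y,Z,K,L)\in S^2\times M^2\times(N^2)^2$ of RBSDE (\ref{RBSDE}). It can be chosen
so that $K$ and $L$ are absolutely continuous, with densities in $M^2$.
\end{theorem}

{\bf Sketch of the proof.} Subsection 2.1 introduces ordinary BSDEs with two
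penalty parameters, whose solutions are monotone in each parameter. Subsection 2.2
bounds their drifts in $M^2$. Subsection 2.3 passes to the limit along a diagonal
sequence, and Subsection 2.4 verifies the last two lines of (\ref{RBSDE}).

\medskip
From BSDE theory we quote only the theorem of Pardoux and Peng \cite{PP}. Let
$\eta\in L^2(\cF_T)$ be a random vector, and let $F(t,\omega,y,z)$ be predictable,
uniformly Lipschitz in $(y,z)$, and such that $F(\cdot,0,0)\in M^2$. Then
$$Y(t)=\eta+\int_t^TF(s,Y(s),Z(s))\,ds-\int_t^TZ(s)\,dW(s)$$
has a unique solution in $S^2\times M^2$, and $Y$ is continuous.

For a constant $\gamma\ge0$ to be fixed later, we give $M^2$ the equivalent
Hilbert structure
$$\langle h,h'\rangle:=E\int_0^Te^{\gamma t}\,h(t)\cdot h'(t)\,dt,\qquad
\|h\|^2:=\langle h,h\rangle.$$
If $(Y,Z)\in S^2\times M^2$ and $dY=-f\,dt+Z\,dW$ with $f\in M^2$, then It\^o's
formula for $e^{\gamma t}|Y(t)|^2$ gives
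\begin{equation}\label{energy}
\gamma\|Y\|^2+\|Z\|^2\le e^{\gamma T}E|Y(T)|^2+2\langle Y,f\rangle.
\end{equation}

\subsection{The penalized BSDEs}

For matrix arguments, write $\psi(t,y,z):=(\psi(t,y_{ij},z_{ij},i,j))_{i,j}$.
Define two nonlinear maps of $\R^{m_1\times m_2}$ into itself by
$$(Ay)_{ij}:=\min_{i'\in\Lambda}\{y_{i'j}+k(i,i')\},\qquad
(By)_{ij}:=\max_{j'\in\Pi}\{y_{ij'}-l(j,j')\}.$$
They are Lipschitz, preserve order, and commute with the addition of one constant
to all entries. Since the choices $i'=i$ and $j'=j$ are allowed,
\begin{equation}\label{gaps}
y-Ay=u(y)^-\ge0,\qquad By-y=v(y)^-\ge0.
\end{equation}

For integers $n,m\ge1$, the Pardoux--Peng theorem gives a unique solution
$(Y,Z)\in S^2\times M^2$ of
\begin{equation}\label{pen}
\left\{
\begin{aligned}
&Y(t)=\xi+\int_t^Tf(s)\,ds-\int_t^TZ(s)\,dW(s),\qquad f:=g-\alpha+\beta,\\
&g:=\psi(\cdot,Y,Z),\qquad\alpha:=m(Y-AY),\qquad\beta:=n(BY-Y).
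\end{aligned}
\right.
\end{equation}
These processes carry the superscript $n,m$ when the parameters need to be shown.

\begin{proposition}\label{mono}
$Y^{n,m}$ is increasing in $n$ and decreasing in $m$.
\end{proposition}

\begin{proof}
This is the usual comparison argument for systems; cf.\ Hu and Peng \cite{HuPeng}.
Let $n\le n'$ and $m\ge m'$, and mark with a prime the processes belonging to
$(n',m')$. Put $D:=Y-Y'$ and $V:=Z-Z'$. Every entry of $D$ is at most $|D^+|$, so
the same holds for $AY-AY'$ and $BY-BY'$. By (\ref{gaps}),
$$(\beta-\alpha)-(\beta'-\alpha')\le n(BY-BY'-D)+m(AY-AY'-D).$$
Hence $f_{ij}-f'_{ij}\le(C+n+m)|D^+|+C|V_{ij}|$ on $\{D_{ij}>0\}$. As $D(T)=0$,
It\^o's formula gives
\begin{align*}
E\big[D_{ij}^+(t)^2\big]
&=E\int_t^T\mathbf 1_{\{D_{ij}>0\}}\big(2D_{ij}(f_{ij}-f'_{ij})-|V_{ij}|^2\big)ds\\
&\le\big(2(C+n+m)+C^2\big)\,E\int_t^T|D^+|^2ds.
\end{align*}
Summing over $(i,j)$ and applying Gronwall's lemma, we get $D^+=0$.
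\end{proof}

\subsection{A basic lemma and a priori estimates}

Let $p(y)$ and $q(y)$ be the largest entries of $y-Ay$ and $By-y$:
$$p(y):=\max_{i,i',j}\{y_{ij}-y_{i'j}-k(i,i')\},\qquad
q(y):=\max_{i,j,j'}\{y_{ij'}-y_{ij}-l(j,j')\}.$$
These functions are nonnegative, convex and $2$-Lipschitz, and
$\bar Q=\{p=q=0\}$. They satisfy
\begin{equation}\label{algebra}
p(Ay)=0,\quad p(By)\le p(y);\qquad q(By)=0,\quad q(Ay)\le q(y).
\end{equation}
To see this, fix $i,i',j$. By the triangle inequality and the definition of $p$,
\begin{align*}
y_{i''j}+k(i,i'')&\le[\,y_{i''j}+k(i',i'')\,]+k(i,i'),\\
y_{ij'}-l(j,j')&\le[\,y_{i'j'}-l(j,j')\,]+k(i,i')+p(y).
\end{align*}
Minimizing the first line over $i''$ and maximizing the second over $j'$ gives the
two relations for $p$. Those for $q$ follow on replacing $y$ by $-y^\top$ and
exchanging $(\Lambda,k)$ with $(\Pi,l)$.

\begin{lemma}\label{basic}
For all $n,m\ge1$ and $\gamma\ge0$, the solution of (\ref{pen}) satisfies
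$$m\|p(Y)\|\le2\|g\|,\qquad n\|q(Y)\|\le2\|g\|.$$
\end{lemma}

\begin{proof}
Put $\lambda:=n+m$ and, for $h\in M^2$,
$$(Rh)(t):=E_t\int_t^Te^{-\lambda(s-t)}h(s)\,ds.$$
By the Cauchy--Schwarz inequality, the bound $e^{\gamma t}\le e^{\gamma s}$ for
$t\le s$, and Fubini's theorem,
\begin{equation}\label{resolvent}
\|Rh\|^2\le\frac1\lambda\,E\int_0^T\!\!\int_t^Te^{-\lambda(s-t)}e^{\gamma s}|h(s)|^2\,ds\,dt
\le\frac{\|h\|^2}{\lambda^2}.
\end{equation}

The drift in (\ref{pen}) is $f=g+mAY+nBY-\lambda Y$. The product rule for
$e^{-\lambda t}Y(t)$ therefore gives
$$Y(t)=E_t\Big[e^{-\lambda(T-t)}\xi
+\int_t^Te^{-\lambda(s-t)}\big(mAY(s)+nBY(s)\big)ds\Big]+(Rg)(t).$$
The bracket is an average of the points $\xi$, $AY(s)$ and $BY(s)$, because
$$e^{-\lambda(T-t)}+\int_t^Te^{-\lambda(s-t)}(m+n)\,ds=1.$$
Now $p$ vanishes at $\xi$ and at $AY(s)$, and $p(BY(s))\le p(Y(s))$. Since $p$ is
convex and $2$-Lipschitz, Jensen's inequality yields
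\begin{equation}\label{jensen}
p(Y)\le R\big(n\,p(Y)+2|g|\big).
\end{equation}
By (\ref{resolvent}),
$$(n+m)\|p(Y)\|\le n\|p(Y)\|+2\|g\|.$$
As $Y\in S^2$, the term $n\|p(Y)\|$ is finite and can be cancelled. This proves
the first estimate. Applying $q$ to the same average gives
$q(Y)\le R(m\,q(Y)+2|g|)$, and hence the second.
\end{proof}

\begin{proposition}\label{apriori}
The processes $Y^{n,m}$, $Z^{n,m}$, $g^{n,m}$, $\alpha^{n,m}$ and $\beta^{n,m}$
are bounded in $M^2$, uniformly in $n$ and $m$.
\end{proposition}

\begin{proof}
We have $0\le\alpha_{ij}\le m\,p(Y)$ and $0\le\beta_{ij}\le n\,q(Y)$, so Lemma
\ref{basic} gives
\begin{equation}\label{domination}
\|\alpha\|+\|\beta\|\le4\sqrt{m_1m_2}\,\|g\|.
\end{equation}
If $\psi$ is bounded, as in \cite{HuTangGame}, then (\ref{domination}) and
(\ref{energy}) with $\gamma=1$ already finish the proof.

In general, put $\psi_0:=\psi(\cdot,0,0)$. Then
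$\|g\|\le\|\psi_0\|+C(\|Y\|+\|Z\|)$. By (\ref{domination}),
$\|f\|\le c(\|\psi_0\|+\|Y\|+\|Z\|)$, where $c$ depends only on $C$, $m_1$ and
$m_2$. Therefore
$$2\langle Y,f\rangle\le\|\psi_0\|^2+(2c+3c^2)\|Y\|^2+\tfrac12\|Z\|^2.$$
With $\gamma:=1+2c+3c^2$, inequality (\ref{energy}) becomes
$$\|Y\|^2+\tfrac12\|Z\|^2\le e^{\gamma T}E|\xi|^2+\|\psi_0\|^2.$$
This bounds $Y$ and $Z$, hence $g$, and then $\alpha$ and $\beta$ by
(\ref{domination}).
\end{proof}

We keep this value of $\gamma$ from now on.

\subsection{Convergence of solutions}

A monotone sequence that is bounded in $M^2$ converges strongly in $M^2$. So, by
Propositions \ref{mono} and \ref{apriori}, the limits
$\bar Y^n:=\lim_mY^{n,m}$ exist in $M^2$. They form a bounded increasing sequence,
which also converges. Choose $m(n)\ge n$ with
$\|Y^{n,m(n)}-\bar Y^n\|\le1/n$, and shorten the superscript $n,m(n)$ to $n$. Then
$Y^n$ converges strongly in $M^2$.

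Along a subsequence, to which we restrict $n$, the bounded sequence
$(g^n,\alpha^n,\beta^n)$ converges weakly in $M^2$. From here on, letters without
superscripts refer to the limit. Thus $(g,\alpha,\beta)$ is this weak limit, and
$\alpha,\beta\ge0$. Set $f:=g-\alpha+\beta$, and let $(Y,Z)\in S^2\times M^2$, with
$Y$ continuous, solve the BSDE with this given drift:
$$Y(t)=\xi+\int_t^Tf(s)\,ds-\int_t^TZ(s)\,dW(s).$$
Applying (\ref{energy}) to $Y^n-Y$, we obtain
$$\gamma\|Y^n-Y\|^2+\|Z^n-Z\|^2\le2\langle Y^n-Y,\,f^n-f\rangle.$$
The right side tends to zero, since $Y^n-Y$ has a strong limit and $f^n-f$ tends
weakly to zero. Hence $(Y^n,Z^n)\to(Y,Z)$ in $M^2\times M^2$. As $\psi$ is
Lipschitz, it follows that $g=\psi(\cdot,Y,Z)$.

The processes
$$K(t):=\int_0^t\alpha(s)\,ds,\qquad L(t):=\int_0^t\beta(s)\,ds$$
are continuous and belong to $N^2$, and $(Y,Z,K,L)$ satisfies the equation in
(\ref{RBSDE}).

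\subsection{Boundary conditions}

Since $m(n)\ge n$, Lemma \ref{basic} and Proposition \ref{apriori} give
$$\|p(Y^n)\|+\|q(Y^n)\|\le\frac4n\,\|g^n\|\longrightarrow0.$$
Thus $p(Y)=q(Y)=0$ almost everywhere for $dt\otimes dP$. By continuity of $Y$,
almost surely $Y(t)\in\bar Q$ for all $t$.

By (\ref{gaps}), $\alpha^n=m(n)\,u(Y^n)^-$ and $\beta^n=n\,v(Y^n)^-$, so
$$\langle u(Y^n)^+,\alpha^n\rangle=\langle v(Y^n)^+,\beta^n\rangle=0.$$
In each product the first factor converges strongly, because $u$ and $v$ are
Lipschitz, and the second converges weakly. Therefore
$\langle u(Y),\alpha\rangle=\langle v(Y),\beta\rangle=0$. All entries of $u(Y)$,
$v(Y)$, $\alpha$ and $\beta$ are nonnegative. Hence, for every $(i,j)$,
$$u_{ij}(Y)\,\alpha_{ij}=v_{ij}(Y)\,\beta_{ij}=0\qquad dt\otimes dP\text{-a.e.}$$
This gives the last line of (\ref{RBSDE}), and Theorem \ref{main} is proved. \qed

\section{Concluding remarks}

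When $|\psi(\cdot,i,j)|\le c_0$ for all $(i,j)$, the construction in
\cite{HuTangGame} also shows that $K$ and $L$ have bounded densities. Ours does
too. In (\ref{jensen}), $|g|$ may be replaced by $\max_{i,j}|g_{ij}|$, and so by
$c_0$. Since $R1\le1/\lambda$, the process $w:=(p(Y^{n,m})-2c_0/m)^+$ then
satisfies $w\le nRw$, and (\ref{resolvent}) forces $w=0$. The same argument applies
to $q$. In the limit, $0\le\alpha_{ij},\beta_{ij}\le2c_0$.

Uniqueness was left open in \cite{HuTangGame}. It fails under the hypotheses of
that paper, as the no-free-loop condition of \cite{DHM,DHMZ} would lead one to
expect. Take $m_1=m_2=2$, all off-diagonal costs equal to $1$, and
$$\xi=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\psi\equiv\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
For $\theta\in[-1,1]$, put $Y_{ij}(t):=\xi_{ij}+\theta(T-t)$, $Z:=0$, and
$$K(t):=(1-\theta)\,t\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
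L(t):=(1+\theta)\,t\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The equation in (\ref{RBSDE}) holds and $Y$ stays in $\bar Q$. Its diagonal entries
lie on their upper obstacles, and its other entries lie on their lower obstacles.
Every $\theta\in[-1,1]$ therefore gives a solution.

\end{document}
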